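\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\defi}[1]{\textsf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{{\rm H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Pseudoeffective rational surfaces}
\author{Claude}
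\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth complex rational surfaces with pseudoeffective anticanonical class have a finitely generated Cox ring: they are those whose periods are finite and whose automorphisms act on the Picard group through a finite group. The main step is a proof of the Morrison--Kawamata cone conjecture for all such surfaces with finite periods, with no restriction on the singularities of the anticanonical boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mori dream surfaces}

Let $X$ be a smooth projective rational surface over $\CC$. Its \defi{Cox ring} is
\[
\Cox(X)=\bigoplus_{L\in\Pic(X)}\HH^0(X,L),
\]
and $X$ is a \defi{Mori dream space} if this ring is finitely generated. By \cite[Proposition~2.9]{HK}, this happens exactly when the nef cone is rational polyhedral and all nef divisors are semiample.

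Testa, V\'arilly-Alvarado and Velasco proved that $X$ is a Mori dream space whenever $-K_X$ lies in the interior of the pseudoeffective cone \cite[Theorem~2.9]{TVV}. When $-K_X$ lies on the boundary, there are two classical obstructions.

The first obstruction is an infinite group of symmetries. Let $\Aut^*(X)$ be the image of $\Aut(X)$ in ${\rm GL}(\Pic(X))$. If this group is infinite, as it is for a general rational elliptic surface, then the nef cone is not rational polyhedral.

The second obstruction appears on the blow-up of $\PP^2$ at nine very general points. We say that $X$ has \defi{infinite periods} if
\begin{itemize}
\item the Iitaka dimension $\kappa(-K_X)$ is zero and $|{-K_X}|$ contains a divisor $D$, and
\item some line bundle on $X$ has degree zero on every component of $D$ and restricts to an element of infinite order of $\Pic(D)$.
\end{itemize}
Here $D$ may be reducible and non-reduced. In all other cases we say that $X$ has \defi{finite periods}.

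We show that there is no third obstruction. Moreover, when the periods are finite, the automorphism group accounts for the whole failure of finite generation. Let $\Nef^e(X)$ be the cone of real classes that are both nef and effective.

\begin{mainthm}
Let $X$ be a smooth projective complex rational surface such that $-K_X$ is pseudoeffective.
\begin{enumerate}
\item If $X$ has finite periods, then $\Aut^*(X)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$, and $\Cox(X)$ is generated in degrees that form finitely many $\Aut^*(X)$-orbits.
\item The ring $\Cox(X)$ is finitely generated if and only if $X$ has finite periods and $\Aut^*(X)$ is finite.
\end{enumerate}
\end{mainthm}

\begin{example}\label{examples}
The following surfaces have finite periods (see Remark~\ref{explained}). Thus they satisfy the cone conjecture, and they are Mori dream spaces exactly when $\Aut^*(X)$ is finite.
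\begin{enumerate}
\item[(a)] All rational surfaces with $|{-K_X}|=\emptyset$ and $|{-mK_X}|\neq\emptyset$ for some $m>1$. The case $m=2$ is that of the Coble surfaces of \cite{DZ}.
\item[(b)] The blow-up of $\PP^2$ at the six intersection points of four general lines and at any $n\geq4$ further points of a fifth general line, none of them on the first four.
\item[(c)] The blow-up of a Halphen surface of index two with a fiber of type $IV^*$, at any positive number of general points on the double components of that fiber.
\end{enumerate}
\end{example}

As an application, we obtain an algorithm that decides whether a rational surface over $\overline{\QQ}$ with pseudoeffective anticanonical class is a Mori dream space (Theorem~\ref{algorithm}). We do not treat surfaces on which $-K_X$ is not pseudoeffective.

\subsection{Previous work}

Artebani and Laface described the Mori dream rational surfaces with $\kappa(-K_X)=1$ in terms of Mordell--Weil groups \cite{AL}. Laface and Testa found a necessary and sufficient condition for all nef divisors to be semiample when $-K_X$ is pseudoeffective \cite{LT}. Proposition~\ref{semiample} below is such a condition, and we claim no novelty for it. Hwang and Park studied blow-ups that preserve finite generation, and constructed many Mori dream surfaces with $\kappa(-K_X)=0$ \cite{HP}. They single out control of the effective cone as the main difficulty. That control is what part~(1) of Theorem~\ref{main} provides.

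\subsection{Relation to Calabi--Yau pairs}

If $-K_X$ is pseudoeffective, then $K_X+\Delta\sim_\QQ0$ for some effective $\QQ$-divisor $\Delta$. When $(X,\Delta)$ is Kawamata log terminal (klt), the cone conjecture and the resulting criterion for finite generation are due to Totaro \cite{Tot}, and we use his theorem. When $\Delta$ is a cycle of rational curves with trivial period point, the cone conjecture is a theorem of Li \cite{Li}. Lazi\'c, Stenger and Xie study a different extension, in which automorphisms are replaced by Cremona isometries \cite{LSX}. In Theorem~\ref{main} the coefficients and the singularities of $\Delta$ are arbitrary. For instance, the pair in Example~\ref{examples}~(c) is not log canonical.

Theorem~\ref{main} conflicts with one statement in the literature, namely a counterexample to the cone conjecture quoted in \cite[\S1]{Tot} from \cite[Example~6.10]{DZ}. We discuss this in Remark~\ref{conflict}.

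The proof combines several known ideas. The cones of \S\ref{blowdowns} are the Weyl chambers used by Looijenga \cite{Lo81} and Harbourne \cite{Har}. Finiteness of polarizations up to automorphisms goes back to Sterk's work on K3 surfaces \cite{St}. The Torelli lemma of \S\ref{curves} follows the pattern of the Torelli theorems for reduced anticanonical curves \cite{Lo81,GHK}; the idea of recovering a surface from line bundles on a possibly non-reduced anticanonical curve appears in the work of Rains \cite{Ra}. Index-one covers are used as in \cite{OS,Tot}. In our case the cover is a ruled surface whose own periods may be infinite. The key point is that its periods can fail to be torsion only in negative definite directions.

\section{Periods and semiample divisors}\label{periods}

Throughout, $X$ is a smooth projective complex rational surface with pseudoeffective anticanonical class, $K=K_X$, and $-K=P+N$ is the Zariski decomposition. A \defi{curve} is integral unless we say otherwise.

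If $L$ is a nef divisor, then $h^2(L)=0$ and $\chi(L)=1+(L^2-K\cdot L)/2\geq1$. Thus nef divisors are effective. Applying this to a multiple of $P$ shows that there is an effective $\QQ$-divisor $\Delta\sim_\QQ-K$.

\begin{lemma}\label{adjoint}
Let $L$ be a nef divisor, and suppose that the classes of the curves orthogonal to $L$ are linearly independent. Let $Z$ be an effective divisor with $Z\cdot L=0$ and $|K+Z|\neq\emptyset$. Then $\kappa(-K)=0$ and $|{-K}|$ contains a divisor $D\leq Z$.
\end{lemma}

\begin{proof}
Let $G\in|K+Z|$, and let $\Delta\sim_\QQ-K$ be any effective $\QQ$-divisor. Since $(G+\Delta)\cdot L=0$, both $G$ and $\Delta$ are supported on curves orthogonal to $L$. By independence, $\Delta=Z-G$. Hence $\Delta$ is unique and integral, and it lies in $|{-K}|$ because $\Pic(X)$ is torsion free.
\end{proof}

\begin{proposition}[cf.\ \cite{LT}]\label{semiample}
All nef divisors on $X$ are semiample if and only if $X$ has finite periods.
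\end{proposition}

\begin{proof}
($\Leftarrow$) Let $L$ be a non-zero nef class. Suppose first that $L^2=0$. If an effective divisor orthogonal to $L$ moves in a pencil, then its moving part is proportional to $L$ by the Hodge Index Theorem. That moving part has square zero, so it is base point free, and $L$ is semiample.

Assume that no such divisor moves. Then the curves orthogonal to $L$ are independent, and $h^0(nL)=1$ for all $n\geq1$. Riemann--Roch gives $K\cdot L=0$ and then $|K+L|\neq\emptyset$. By Lemma~\ref{adjoint}, we have $\kappa(-K)=0$ and there is $D\in|{-K}|$, whose components are orthogonal to $L$. Since the periods are finite, $nL|_D$ is trivial for some $n\geq1$. In the exact sequence
\[
\HH^1(X,nL)\longrightarrow\HH^1(D,\OO_D)\longrightarrow\HH^2(X,K+nL)
\]
the middle term is $\HH^2(X,K)\neq0$ and the last term vanishes. Hence $h^0(nL)=1+h^1(nL)\geq2$, a contradiction.

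Suppose now that $L^2>0$ and that $L$ is not ample. The curves orthogonal to $L$ have a negative definite intersection matrix. Choose an effective divisor $Z$ supported on them and having negative degree on each of them. Then $nL-Z$ is ample for $n\gg0$. After replacing $Z$ by a multiple, Fujita's vanishing theorem shows that $nL-Z$ is base point free with $\HH^1(X,nL-Z)=0$ for all $n\gg0$. It therefore suffices to show that $L$ is torsion on each connected component $Z'$ of $Z$.

If $|K+Z'|=\emptyset$, then $\HH^1(Z',\OO_{Z'})=0$, and $L|_{Z'}$ is trivial by \cite[Theorem~1.7]{Art}. Otherwise Lemma~\ref{adjoint} gives $Z'=D+G$, with $D\in|{-K}|$ and $G\geq0$. After replacing $L$ by a multiple we may assume that $L|_D$ is trivial. Consider the sequence
\[
0\longrightarrow\OO_G(K+L)\longrightarrow\OO_{Z'}(L)\longrightarrow\OO_D(L)\longrightarrow0.
\]
The space $\HH^1(\OO_G(K+L))$ is dual to $\HH^0(\OO_G(G-L))$. The latter vanishes by induction on $G$: choose a component $C$ with $G\cdot C<0$, and note that the kernel of restriction to $C$ is $\OO_{G-C}(G-C-L)$. So a nowhere vanishing section of $L|_D$ extends to $Z'$. The extension vanishes nowhere, because $Z'$ is connected and $L$ has degree zero on its components.

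\smallskip\noindent
($\Rightarrow$) We may assume that $\kappa(-K)=0$. As $P$ is semiample, $P=0$, and the only effective $\QQ$-divisor in the class $-K$ is $N$. For an ample divisor $A$, let $\bar A$ be its orthogonal projection to the space $N^\perp\subset\Pic(X)_\QQ$ of classes orthogonal to all components of $N$. The difference $\bar A-A$ is an effective combination of these components. So $\bar A$ is big and nef, and it vanishes on no other curve. The classes $\bar A$ span $N^\perp$. They are semiample, and they all define the same contraction $X\to\bar X$ of the support of $N$. Hence every class in $N^\perp$ has a multiple that is pulled back from $\bar X$. Such a multiple is trivial on any divisor supported on $N$.
\end{proof}

\begin{remark}\label{contraction}
We record what the last paragraph shows. If $X$ has finite periods and $\kappa(-K)=0$, then $\Delta=N$, the support of $\Delta$ is contracted by a morphism to a normal projective surface $\bar X$, and the pull-back of $\Pic(\bar X)$ spans $N^\perp$.
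\end{remark}

\section{Blow-downs and the nef cone}\label{blowdowns}

In this section $Y\neq\PP^2$ is a smooth projective surface such that $-K_Y$ is $\QQ$-linearly equivalent to a non-zero effective $\QQ$-divisor $\Delta_Y$. Thus $Y$ is birationally ruled, but it need not be rational.

A \defi{blow-down} $b$ of $Y$ is a sequence $Y=Y_r\to\cdots\to Y_0$ of contractions of $(-1)$-curves, together with a $\PP^1$-bundle structure on $Y_0$. We identify classes on $Y_j$ with their pull-backs to $Y$. Write $K_j=K_{Y_j}$, and let $e_j$ be the exceptional class of $Y_j\to Y_{j-1}$. Each $-K_j$ is $\QQ$-effective, since it is the class of the image of $\Delta_Y$. Let $\Pi(b)$ be the cone generated by $-K_1,\dots,-K_r$ and the nef cone of $Y_0$.

If $Y$ is rational, then $Y_0$ is a Hirzebruch surface $\FF_n$, with a fiber $f$ and a section $\sigma$ of square $-n$. We call $(f,\sigma,e_1,\dots,e_r)$ the \defi{standard basis} of $b$. Its intersection matrix depends only on $n$, and so do the coordinates of the classes $K_j$. Only finitely many values of $n$ occur on a given $Y$. Indeed, for $n\geq3$ the strict transform of $\sigma$ has positive canonical degree, so it is a component of $\Delta_Y$.

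We say that $b$ is \defi{adapted} to a nef divisor $L$ if
\begin{equation}\label{decomposition}
L=M-\sum_{j=1}^rt_jK_j
\end{equation}
for some nef divisor $M$ on $Y_0$ and some integers $t_j\geq0$.

\begin{lemma}\label{cover}
Every nef divisor has an adapted blow-down, and every ample real class lies in some cone $\Pi(b)$.
\end{lemma}

\begin{proof}
Let $L$ be a nef class which is either integral, or of the form $A+cK_Y$ with $A$ ample. We use induction on the Picard number, which we may assume is at least three. Then the $K_Y$-negative extremal rays are generated by $(-1)$-curves, and there is at least one. In both cases the numbers $L\cdot E$, where $E$ runs through the $(-1)$-curves, attain a minimum $t\geq0$. By the Cone Theorem, $L+tK_Y$ is nef. It descends to the contraction of a curve attaining the minimum. There it is again integral, or of the form $A'+c'K$ with $A'$ ample, since the push-forward of an ample class is ample.
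\end{proof}

\begin{lemma}\label{bounded}
Fix $a>0$. A blow-down $b$ is adapted to only finitely many numerical classes of nef divisors $L$ with $L^2=a$. If $Y$ is rational, then the coordinates of these classes in the standard basis of $b$ lie in a finite set independent of $b$.
\end{lemma}

\begin{proof}
Intersecting \eqref{decomposition} with $L$ gives
\[
a=M\cdot L+\sum t_j(-K_j\cdot L),
\]
and all terms are non-negative integers. The nef cone of $Y_0$ is generated by two integral classes, which are $f$ and $\sigma+nf$ in the rational case. Both have degree at least one against the big and nef class $L$, so the coefficients of $M$ in these generators are at most $a$. Similarly $t_j\leq a$ whenever $K_j\cdot L\neq0$. The remaining classes $K_j$ span a negative definite subspace orthogonal to $L$. Their total contribution to \eqref{decomposition} is therefore determined by the other terms.
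\end{proof}

Consider the following condition on our rational surface $X$.
\begin{itemize}
\item[(F)] For all integers $a$ and $c$, the ample classes $A\in\Pic(X)$ with $A^2=a$ and $K\cdot A=c$ form finitely many $\Aut(X)$-orbits.
\end{itemize}

\begin{proposition}\label{domain}
If $X$ satisfies {\rm(F)}, then $\Aut^*(X)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$.
\end{proposition}

\begin{proof}
We may assume that $X\neq\PP^2$. Given a blow-down, set $A_0=\sigma+(n+1)f$ and $A_j=2A_{j-1}-e_j$. By induction $A_j$ is very ample on $Y_j$, because the systems $|A_{j-1}|$ and $|A_{j-1}-e_j|$ embed $Y_j$ in a product of projective spaces. The numbers $A_r^2$ and $K\cdot A_r$ depend only on $n$, so by (F) the classes $A_r$ form finitely many orbits. The standard basis consists of effective classes of bounded degree against $A_r$, and it determines the blow-down. Hence $X$ has finitely many blow-downs $b_1,\dots,b_k$ up to automorphisms.

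If a cone is generated by finitely many effective divisors, then its nef part is cut out by their components, and so it is rational polyhedral. This has two consequences. First, $\Nef^e(X)$ is the convex hull of the rational nef classes, since these are effective. Second, the cones $\Pi(b_i)\cap\Nef(X)$ are rational polyhedral. By Lemma~\ref{cover}, the translates of their sum cover the ample cone.

We conclude by a theorem of Looijenga \cite[Proposition~4.1 and Application~4.14]{Lo14}. Let a group $\Gamma$ of lattice automorphisms preserve an open convex cone $C$ containing no line, and let $C^+$ be the convex hull of the rational points of $\overline C$. If the translates of a rational polyhedral cone in $C^+$ cover $C$, then $\Gamma$ has a rational polyhedral fundamental domain on $C^+$.
\end{proof}

\section{Anticanonical curves and automorphisms}\label{curves}

The next lemma is our main source of automorphisms. It makes no assumption on the divisor~$D$.

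\begin{lemma}\label{torelli}
Let $Y\neq\PP^2$ be a smooth projective rational surface and let $D\in|{-K_Y}|$.
\begin{enumerate}
\item Let $b$ and $b'$ be blow-downs to the same $\FF_n$. Suppose that corresponding members of their standard bases have isomorphic restrictions to $D$. Then there is an automorphism $g$ of $Y$, equal to the identity on the scheme $D$, such that $g^*$ takes the standard basis of $b$ to that of $b'$.
\item An automorphism of $Y$ that acts trivially on $\Pic(Y)$ and on $D$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be one of the classes $f$, $\sigma$, $\sigma+nf$, $e_j$. All cohomology groups of $-C$ vanish, and hence so do those of $K_Y+C=C-D$. Thus restriction gives an isomorphism
\begin{equation}\label{restriction}
\HH^0(Y,C)\xrightarrow{\ \sim\ }\HH^0(D,C|_D).
\end{equation}

(1) Choose a basis $x_0,x_1$ of $\HH^0(f)$, a non-zero $y\in\HH^0(\sigma)$, and $z\in\HH^0(\sigma+nf)$ outside $y\,\CC[x_0,x_1]_n$. These are homogeneous coordinates identifying $Y_0$ with the toric surface $\FF_n$. Fix isomorphisms $f|_D\cong f'|_D$ and $\sigma|_D\cong\sigma'|_D$. By \eqref{restriction} there are sections $x_0',x_1',y',z'$ for $b'$ with the same restrictions to $D$. Since \eqref{restriction} is injective, $z'\notin y'\,\CC[x_0',x_1']_n$, so these sections identify $Y_0'$ with $\FF_n$. The two resulting morphisms $Y\to\FF_n$ agree on $D$.

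Suppose inductively that $Y_{j-1}$ and $Y_{j-1}'$ have been identified with one surface $S$, in such a way that the two morphisms $\pi,\pi'\colon Y\to S$ have the same restriction $u\colon D\to S$. Let $p,p'\in S$ be the centers of the next blow-ups, and put $e=e_j$ and $e'=e_j'$.

By \eqref{restriction}, the line bundle $e|_D\cong e'|_D$ has a unique non-zero section up to scalars. Its zero set is $u^{-1}(p)$ and also $u^{-1}(p')$, and it is non-empty because $D\cdot e=1$. Hence $p=p'$.

The blow-up of $S$ at $p$ is ${\rm Proj}\,{\rm Sym}(\mm_p)$, where $\mm_p$ is the ideal sheaf of $p$. The two lifts of $u$ to this blow-up are therefore given by two surjections
\[
u^*\mm_p\longrightarrow\OO_D(-e)\cong\OO_D(-e').
\]
To see that the lifts agree, it suffices to show that $\Hom_S(\mm_p,u_*\OO_D(-e))$ has dimension at most one. We have $R\pi_*\OO_Y(K_Y-e)=\OO_S(K_S)$ and $\pi_*\OO_Y(-e)=\mm_p$. Pushing forward the restriction sequence of $\OO_Y(-e)$ to $D$, we obtain
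\[
0\longrightarrow\OO_S(K_S)\longrightarrow\mm_p\longrightarrow u_*\OO_D(-e)\longrightarrow0.
\]
Now $\Hom(\mm_p,\mm_p)=\CC$, and $\Ext^1(\mm_p,\OO_S(K_S))$ is dual to $\HH^1(S,\mm_p)=0$. This gives the bound and completes the inductive step. For $j=r$ we obtain the automorphism $g$.

(2) We have $\HH^0(D,\OO_D)=\CC$, since $\HH^1(Y,K_Y)=0$. By \eqref{restriction}, such an automorphism acts trivially on the linear systems $|f|$ and $|\sigma+nf|$. Together these systems map $Y$ birationally onto its image.
\end{proof}

\section{The cone theorem and finite generation}

We verify condition (F) according to the value of $\kappa(-K)$. If $-K$ is big, then it is the sum of an ample $\QQ$-divisor $H$ and an effective one. Thus $A\cdot H\leq-K\cdot A$ for all ample $A$, and the sets in (F) are finite.

\begin{lemma}\label{elliptic}
If $\kappa(-K)=1$, then $X$ satisfies {\rm(F)}.
\end{lemma}

\begin{proof}
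By Proposition~\ref{semiample}, the class $P$ defines a fibration $X\to\PP^1$. Its fibers $F_t$ have arithmetic genus one, because $K\cdot P=0$. Take $\Delta=N+\varepsilon F_\infty$, where $\varepsilon>0$ and $F_\infty$ is a general fiber. This divisor is contained in fibers.

Let $X=X_s\to\cdots\to X_0$ be the contraction to the relatively minimal model, and let $\Delta_i$ be the image of $\Delta$ on $X_i$. The center $p_i\in X_i$ of the next blow-up satisfies ${\rm mult}_{p_i}\Delta_i\geq1$. By the canonical bundle formula, $X_0$ has at most one multiple fiber and $-K_{X_0}\sim_\QQ F_t/m$, where $m$ is the multiplicity of that fiber, or $m=1$ if there is none. Hence $\Delta_0=\sum a_tF_t$ with $\sum a_t=1/m$. In particular $a_t<1/m$ for $t\neq\infty$.

The Mordell--Weil group $J$ of the Jacobian fibration is finitely generated and acts on $X_0$ by translations. We claim that a subgroup $J'$ of finite index lifts to $X$. This is a local question near each of finitely many fibers $F_t$ with $t\neq\infty$.

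If $F_t$ is multiple, then it is $m$ times a reduced curve with normal crossings. So $\Delta_0$ has normal crossings and coefficients less than one near $F_t$. By induction the same holds for each $\Delta_i$, and each $p_i$ over $t$ is a singular point of the reduced fiber. There are finitely many such points, so a subgroup of finite index lifts.

Suppose that $F_t$ is not multiple. Near $F_t\subset X_0$ choose a nowhere vanishing holomorphic bivector field $\theta$, and let $z$ be a coordinate on the base centered at $t$. The vector field $\xi=\theta(dz)$ generates the translations along the fibers. The elements of $J$ that specialize into the identity component of the N\'eron model form a subgroup of finite index, and each of them acts near $F_t$ as the time-one flow of $h(z)\xi$ for some holomorphic $h$. It is thus enough to show that $\xi$ lifts to a holomorphic vector field on $X$.

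Assume that $\xi$ is holomorphic on $X_i$. It vanishes at the singular points of the reduced fiber, since its flow preserves them. If $p_i$ is not one of these points, then it lies on a component that has coefficient $c\geq1$ in $\Delta_i$. Let $\mu$ be the multiplicity of that component in $F_t$. On $X_i$ we have $\dv\theta=\Delta_i-a_tF_t$, so $\xi$ vanishes along the component to order
\[
(c-a_t\mu)+(\mu-1)=(c-1)+(1-a_t)\mu>0.
\]
In both cases $\xi(p_i)=0$, so $\xi$ lifts to $X_{i+1}$. This proves the claim.

Now let $A$ be ample, with $A^2$ and $K\cdot A$ fixed. Since $\varepsilon A\cdot F_\infty\leq-K\cdot A$, the degree $d=A\cdot F_\infty$ is bounded, and so are the degrees of $A$ on the components of fibers. Translation by $x\in J'$ changes the restriction of $A$ to the generic fiber by $\pm dx$, and $dJ'$ has finite index in $J$. So, up to $J'$, this restriction takes finitely many values. Together with the degrees on the components of fibers, it determines $A$ up to a rational multiple of $F_\infty$. That multiple is determined by $A^2$.
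\end{proof}

\begin{lemma}\label{nonklt}
Suppose that $X$ has finite periods, that $\kappa(-K)=0$, and that $(X,\Delta)$ is not klt. Then $X$ satisfies {\rm(F)}.
\end{lemma}

\begin{proof}
Let $X\to\bar X$ be the contraction of Remark~\ref{contraction}.

\smallskip\noindent
\emph{Step 1: a cover with an anticanonical divisor.}
Let $m$ be the least positive integer such that $m\Delta$ is integral, and let $\eta$ be a rational $m$-canonical form with divisor $-m\Delta$. Adjoin an $m$-th root $\omega$ of $\eta$ to the function field. By the minimality of $m$, this is a cyclic extension of degree $m$; let $G$ be its Galois group. It is unramified outside $\Delta$.

Let $\bar Y$ be the normalization of $\bar X$ in this field. Let $\hat Y$ be a $G$-equivariant resolution of the normalization of $X$ which is an isomorphism away from $\Delta$. The divisor of the $2$-form $\omega$ on $\hat Y$ is supported on the exceptional curves of $\hat Y\to\bar Y$, and these have a negative definite intersection matrix.

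If the divisor $Z$ of zeros of $\omega$ is non-zero, then it has a component $C$ with $Z\cdot C<0$. The canonical degree of $C$ is negative, so $C$ is a $(-1)$-curve. By negative definiteness its distinct $G$-translates are disjoint, and we contract them all. Repeating this, we reach a smooth projective $G$-surface $Y\to\bar Y$ on which $D=-\dv\omega$ is effective. We only contracted curves along which $\omega$ vanishes. Blowing up a point of $D$ does not produce such a curve, so $\hat Y\to Y$ is an isomorphism near $D$.

Consider a divisor over $X$ with discrepancy $-c$ for $(X,\Delta)$ and with ramification index $e$ in the cover. Along a divisor above it, $\omega$ has order $e(1-c)-1$. Since $(X,\Delta)$ is not klt, $\omega$ has a pole on some model, and therefore $D\neq0$. Thus \S\ref{blowdowns} applies to $Y$. For $m=1$ we simply have $Y=X$ and $D=\Delta$.

\smallskip\noindent
\emph{Step 2: descending automorphisms.}
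Let $\Gamma$ be the group of automorphisms of $Y$ that commute with $G$ and preserve each exceptional curve of $Y\to\bar Y$. It acts on $\bar X=\bar Y/G$, and so it acts birationally on $X$. It preserves $D$, and hence multiplies $\omega$ and $\eta$ by constants. We claim that a subgroup $\Gamma'$ of finite index acts on $X$ by automorphisms.

View the curves of $X$ as valuations. Those outside $\Delta$ are the curves of $\bar X$, and $\Gamma$ permutes them. A component of $\Delta$ that lies under a curve of $Y$ is fixed by $\Gamma$. By Step~1, any other component of $\Delta$ is centered at a point of $V=(Y\setminus D)/G$.

Put $B=-\frac1m\dv\eta$ on $V$. The pull-back of $K_V+B$ to the smooth surface $Y\setminus D$ is its canonical divisor, so $(V,B)$ is klt \cite[Proposition~5.20]{KM}. The remaining components of $\Delta$ have negative discrepancy for $(V,B)$, because both pairs are defined by $\eta$. A klt pair has only finitely many exceptional divisors of negative discrepancy \cite[Proposition~2.36]{KM}, and $\Gamma$ permutes these. Hence a subgroup of finite index permutes all the curves of $X$. Its elements contract no curves, and the claim follows.

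\smallskip\noindent
\emph{Step 3: passing to $Y$.}
Let $A$ run through the ample classes on $X$ with given $A^2$ and $K\cdot A$. Since $A\cdot\Delta=-K\cdot A$, the degrees of $A$ on the components of $\Delta$ are bounded, and we may assume that they are fixed. Let $\bar A$ be the projection of $A$ to $N^\perp$. Then $\bar A-A$ and $\bar A^2$ are fixed as well.

By Remark~\ref{contraction}, there is an integer $k>0$, independent of $A$, such that $k\bar A$ comes from a line bundle on $\bar X$. Let $L$ be the pull-back of this line bundle to $Y$. The classes $L$ are nef and have a fixed positive square. The map from $A$ to the numerical class of $L$ is injective and $\Gamma'$-equivariant. So it suffices to show that the classes $L$ lie in finitely many $\Gamma$-orbits.

For each $L$ choose an adapted blow-down $b$ of $Y$, using Lemma~\ref{cover}. If $Y$ is irrational, then every curve contracted by a blow-down lies in a reducible fiber of the ruling. So $Y$ has finitely many blow-downs, and there are finitely many classes $L$ by Lemma~\ref{bounded}. From now on $Y$ is rational.

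\smallskip\noindent
\emph{Step 4: constructing automorphisms.}
Let $W\subset\Pic(Y)_\QQ$ be the span of the pull-back of $\Pic(\bar X)$. We use three properties of this subspace.
\begin{itemize}
\item The group $G$ acts trivially on $W$.
\item The complement $W^\perp$ is negative definite, since $L\in W$. It contains the exceptional curves of $Y\to\bar Y$.
\item The image $T$ of $W\cap\Pic(Y)$ in $\Pic(D)$ is finite, since $D$ maps to a finite subscheme of $\bar X$.
\end{itemize}

Fix $w_1,\dots,w_l\in\Pic(Y)$ forming a basis of $W^\perp$. The \defi{type} of a pair $(L,b)$ consists of the integer $n$ with $Y_0=\FF_n$, together with the coordinates of $L,w_1,\dots,w_l$ in the standard basis of $b$. There are finitely many types. Indeed, Lemma~\ref{bounded} leaves finitely many choices for the coordinates of $L$, and each $w_i$ is a vector of fixed square in the negative definite lattice $L^\perp$.

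Let $(L,b)$ and $(L',b')$ have the same type, and let $\gamma$ be the isometry of $\Pic(Y)$ that takes the standard basis of $b$ to that of $b'$. Then $\gamma L=L'$, and $\gamma$ is the identity on $W^\perp$. It follows that $\gamma x-x\in W\cap\Pic(Y)$ for every $x\in\Pic(Y)$. So the restrictions to $D$ of the two standard bases differ by elements of the finite group $T$. After dividing each type into finitely many classes, we may assume that these restrictions are isomorphic.

Lemma~\ref{torelli}~(1) now gives an automorphism $g$ of $Y$ with $g^*=\gamma$ and $g|_D={\rm id}$. It fixes the classes of the exceptional curves of $Y\to\bar Y$, and hence it preserves these curves. The isometry $\gamma$ commutes with $G$, because $G$ is trivial on $W$ and $\gamma$ is trivial on $W^\perp$. Thus for $\tau\in G$ the commutator $\tau g\tau^{-1}g^{-1}$ acts trivially on $\Pic(Y)$ and on $D$. By Lemma~\ref{torelli}~(2) it is the identity. Therefore $g\in\Gamma$ and $g^*L=L'$.
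\end{proof}

\begin{theorem}\label{main}
Let $X$ be a smooth projective complex rational surface such that $-K_X$ is pseudoeffective.
\begin{enumerate}
\item If $X$ has finite periods, then $\Aut^*(X)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$, and $\Cox(X)$ is generated in degrees that form finitely many $\Aut^*(X)$-orbits.
\item The ring $\Cox(X)$ is finitely generated if and only if $X$ has finite periods and $\Aut^*(X)$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Totaro's theorem \cite[Theorem~4.1]{Tot} states that for a projective complex klt surface pair with $K_X+\Delta\equiv0$, the group $\Aut(X,\Delta)$ has a rational polyhedral fundamental domain on $\Nef^e(X)$. This settles the case in which $\kappa(-K)=0$ and $(X,\Delta)$ is klt, since then every automorphism preserves $\Delta$. In all other cases (F) holds, by the opening paragraph of this section and Lemmas~\ref{elliptic} and~\ref{nonklt}, and Proposition~\ref{domain} applies. Let $\Pi$ be a rational polyhedral fundamental domain.

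Let $C$ be a curve with $C^2<0$, and let $A$ be ample. The class $(A\cdot C)C-(C^2)A$ is nef, and $C$ is the only curve orthogonal to it. After applying an automorphism, this class lies in the relative interior of a face of $\Pi$. The set of curves orthogonal to the class depends only on that face. So the negative curves form finitely many orbits.

Removing negative curves from the base locus one at a time shows that $\Cox(X)$ is generated by the equations of the negative curves and by the sections of nef divisors, as in \cite[Lemma~2.7]{TVV}. The monoid $\Pi\cap\Pic(X)$ is generated by finitely many classes, which are semiample by Proposition~\ref{semiample}. Hence $\bigoplus_{L\in\Pi\cap\Pic(X)}\HH^0(X,L)$ is a finitely generated ring \cite[Lemma~2.8]{HK}. Every nef divisor lies in a translate of $\Pi$, and (1) follows.

(2) If $X$ has finite periods and $\Aut^*(X)$ is finite, then $\Cox(X)$ is finitely generated by~(1). Conversely, suppose that $\Cox(X)$ is finitely generated. Then nef divisors are semiample, so the periods are finite by Proposition~\ref{semiample}. The nef cone is rational polyhedral, and $\Aut^*(X)$ faithfully permutes the primitive generators of its rays, so this group is finite.
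\end{proof}

\begin{remark}\label{explained}
The surfaces of Example~\ref{examples}~(a) have finite periods by definition, and the other two families are of this kind.

In (b), let $R_1,\dots,R_5$ be the strict transforms of the lines. Then
\[
-2K\sim R_1+R_2+R_3+R_4+2R_5.
\]
The curves $R_1,\dots,R_4$ are disjoint $(-2)$-curves meeting $R_5$ once, and $R_5^2=1-n\leq-3$. So the support is negative definite, and $\Delta$ is half of the divisor above. It is not integral, so $|{-K}|=\emptyset$.

In (c), the divisor $\Delta$ is half of the strict transform of the fiber. Its support is negative definite, and its central component has coefficient $3/2$.
\end{remark}

\begin{remark}\label{conflict}
It is stated in \cite[\S1]{Tot}, with reference to \cite[Example~6.10]{DZ}, that the cone conjecture fails on a surface obtained by contracting a divisor $R_1+\cdots+R_4+2R_5\sim-2K$. Theorem~\ref{main} applies to the smooth surface, and the nef cone of the contraction is an invariant face of its nef cone. So the two statements are incompatible. We have not located the error in that example, but we can check directly the point at which a failure might be expected.

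Take the surface of Example~\ref{examples}~(b). Automorphisms preserve four points of $R_5$, so they act on $R_5$ through a finite group. Theorem~\ref{main} would therefore be false if the $(-1)$-curves met $R_5$ in infinitely many points. They do not. Let $\hat Y$ be the double cover branched along $R_1+\cdots+R_4$. It is rational, being a double plane branched along a nodal quartic. A $(-1)$-curve $E$ that meets $R_5$ is disjoint from the branch curve, so it splits into two disjoint $(-1)$-curves $E'$ and $E''$. The class $E'-E''$ has square $-2$ and lies in the anti-invariant part of $\Pic(\hat Y)$, which is negative definite. So there are finitely many possibilities for this class. Its restriction to the elliptic curve above $R_5$ is $\OO(q'-q'')$, where $q'$ and $q''$ are the two points above $E\cap R_5$. This determines $q'$ up to a point of order two.
\end{remark}

\begin{remark}
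Suppose that $|{-K}|$ contains a divisor with negative definite support. Then $m=1$ and $Y=X$ in Lemma~\ref{nonklt}, and the proof of Theorem~\ref{main} is valid over an algebraically closed field of any characteristic. Over $\overline{\FF}_p$ the periods are always finite. So over that field every such surface satisfies the cone conjecture, and it is a Mori dream space if and only if $\Aut^*(X)$ is finite.
\end{remark}

\section{Deciding finite generation}

Finite generation of a Cox ring can always be confirmed by a finite computation. Theorem~\ref{main} shows that, for our surfaces, so can its failure.

\begin{theorem}\label{algorithm}
There is an algorithm that takes the equations of a smooth projective rational surface $X$ over $\overline{\QQ}$ with pseudoeffective anticanonical class, and decides whether $\Cox(X)$ is finitely generated.
\end{theorem}

\begin{proof}
We may assume that $X\neq\PP^2$. Find a blow-down, and hence a basis of $\Pic(X)$, by searching for $(-1)$-curves. Find $m$ with $|{-mK}|\neq\emptyset$, and compute the Zariski decomposition from the components of a member of this system.

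We first decide whether the periods are finite. They are if $P^2>0$ or if $h^0(-K)\neq1$. So let $|{-K}|=\{D\}$ and $P^2=0$. If $P\neq0$, then the periods are finite exactly when $P$ is semiample. By the proof of Proposition~\ref{semiample}, this happens exactly when an integral multiple of $P$ is torsion on $D$. If $P=0$, then we must test whether the members of a basis of $N^\perp\cap\Pic(X)$ are torsion on $D$.

Since $h^0(\OO_D)=h^1(\OO_D)=1$, the line bundles in question are points of the connected one-dimensional algebraic group $\Pic^0(D)$ over a known number field. The order of a torsion point is effectively bounded in terms of the degree of that field. This is elementary for linear groups, and for elliptic curves it is the effective form of Merel's theorem \cite{Pa}. Triviality of a given line bundle on $D$ is decided by computing its sections. So we can decide whether the periods are finite. If they are infinite, then $\Cox(X)$ is not finitely generated.

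If the periods are finite, we run two searches in parallel. The first looks for a finite set of curves whose dual cone is generated by base point free classes. Such a cone is the nef cone, so this search ends if and only if $X$ is a Mori dream space. The second looks for an automorphism over $\overline{\QQ}$ that has infinite order on $\Pic(X)$. Every infinite subgroup of ${\rm GL}(\Pic(X))$ has an element of infinite order, so this search ends if and only if $\Aut^*(X)$ is infinite. By Theorem~\ref{main}, exactly one of the two searches ends.
\end{proof}

\end{document}
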